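\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathrm{E}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\U}{\mathbin{\mathrm{U}}}
\newcommand{\CTL}{\ensuremath{\mathrm{CTL}}}
\newcommand{\CTLp}{\ensuremath{\mathrm{CTL}^+}}
\newcommand{\HC}[1]{\ensuremath{\mathrm{H}^{#1}\mathrm{CTL}}}
\newcommand{\HP}[1]{\ensuremath{\mathrm{H}^{#1}\mathrm{CTL}^+}}
\newcommand{\bind}[1]{{\downarrow}#1\,}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\ar}{@_{\rt}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\leaf}{\mathit{leaf}}
\newcommand{\clear}{\mathit{clear}}
\newcommand{\move}{\mathit{move}}
\newcommand{\recent}{\mathit{recent}}
\newcommand{\exit}{\mathit{exit}}
\newcommand{\reach}{\mathit{reach}}
\newcommand{\tow}{\mathrm{tow}}

\title{On the Succinctness of Hybrid \CTLp}
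\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The hybrid logics \HP{k} and \HC{k}, which have $k$ state variables, define the same properties of trees. Kara, Weber, Lange and Schwentick showed that for $k=1$ a translation of the first into the second needs exponential size and can be done in factorial size. They conjectured that the factorial bound is the true one, as it is without variables. It is shown that the optimal size is $2^{\Theta(n)}$, which refutes the conjecture. For every fixed $k\ge2$ the optimal size lies between $2^{\Omega(n)}$ and $2^{O(n\log n/\log^* n)}$, so it is again less than factorial. If two additional variables may be used, there is a translation of linear size.
\end{abstract}

\section{Introduction}

A path quantifier of the branching-time logic \CTL{} governs one temporal operator. In \CTLp{} it may govern a Boolean combination of them, as in $\E(\F p_1\wedge\dots\wedge\F p_m)$. Emerson and Halpern \cite{EH85} translated \CTLp{} into \CTL{} by listing the orders in which the eventualities can be met, which turns a formula of size $n$ into one of size $2^{O(n\log n)}$. Wilke \cite{Wil99} proved an exponential lower bound, for which Lange \cite{Lan08} later gave a model-theoretic proof. Adler and Immerman \cite{AI03} showed that the formula above needs size $m!$ in \CTL, so the gap between the two logics is factorial.

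Hybrid logics add variables that can be bound to the current node and revisited later. Weber \cite{Web09} introduced the extension \HC{1} of \CTL{} by one variable and showed that its satisfiability problem, unlike that for two variables, is elementary. Kara, Weber, Lange and Schwentick \cite{KWLS09} proved that the factorial translation carries over from \CTLp{} to \HP{k} for all $k$, and that \HP{1} is exponentially more succinct than \HC{1}. They conjectured that the gap for one variable is $\Theta(n)!$, that is, $2^{\Theta(n\log n)}$. Later work compared the expressive power of hybrid branching-time logics \cite{KL18} and found further succinctness gaps for \CTL{} \cite{Pfa26}. To our knowledge, neither bound of \cite{KWLS09} has been improved.

We determine the gap for one variable: it is $2^{\Theta(n)}$. We also show that no positive number of variables gives a factorial gap, and that every fixed positive number gives at least an exponential one. For $k\ge2$ our two bounds do not match. Table~\ref{tab} collects the results.

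\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
Translation & Known & This paper\\
\hline
\CTLp{} to \CTL & $2^{\Theta(n\log n)}$ & \\
\HP{1} to \HC{1} & $2^{\Omega(n)}$, \ $2^{O(n\log n)}$ & $2^{\Theta(n)}$\\
\HP{k} to \HC{k}, $k\ge2$ & $2^{O(n\log n)}$ & $2^{\Omega(n)}$, \ $2^{O(n\log n/\log^*n)}$\\
\HP{k} to \HC{k+1} & $2^{O(n\log n)}$ & $2^{O(n)}$\\
\HP{k} to \HC{k+2} & $2^{O(n\log n)}$ & $O(n)$\\
\hline
\end{tabular}
\medskip
\caption{Size of an optimal translation, for fixed $k$. The known bounds are from \cite{EH85,AI03,KWLS09}.}
\label{tab}
\end{table}

The factorial in the classical translation arises because the formula has to remember the \emph{set} of eventualities met so far. Our starting point is that a formula with access to the past only needs their \emph{number}: if $t$ of them have been met, they are the $t$ that occurred most recently. The order of last occurrences is the latest appearance record, familiar from infinite games \cite{GH82}, and Weber \cite{Web09} showed how a variable gives access to the past. The difficulty is that the formula being translated may already use all variables. We therefore cut each path in two. While the path leads towards a variable it cannot branch, and its conditions can be checked separately. After that, we show how to free a variable. For $k\ge2$ this uses a decomposition in the style of Feferman and Vaught \cite{FV59}. We can afford it only for very small subformulas, which explains the term $\log^*n$. The lower bound adapts the counting argument for addressing functions in simultaneous-message communication \cite{BGKL03}.

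Section~\ref{sec:def} fixes the notation. Section~\ref{sec:one} gives the translation for one variable and Section~\ref{sec:more} those for more variables. Section~\ref{sec:lower} contains the lower bound.

\section{Definitions}\label{sec:def}

\subsubsection*{Trees.}
Trees are rooted, finite or infinite, and of arbitrary branching. Their nodes carry sets of propositions. We write $v\le w$ if $w$ is $v$ or a descendant of $v$, and $\T_v$ for the set of all $w\ge v$ in the tree $\T$. For $v\le w$, the segment $[v,w]$ consists of the nodes from $v$ to $w$, and $[v,w)$ omits $w$. \emph{Paths} run downwards and are maximal, so they are infinite or end in a leaf.

\subsubsection*{Hybrid logics.}
We use the logics of \cite{KWLS09}. The state formulas of \HP{k} are
\[
\varphi::=\top\mid\bot\mid p\mid\rt\mid x_j\mid\neg\varphi\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\E\psi\mid\A\psi\mid\bind{x_j}\varphi\mid @_{x_j}\varphi\mid\ar\varphi ,
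\]
where $1\le j\le k$ and $\psi$ is a Boolean combination of \emph{basic path formulas} $\X\chi$ and $\alpha\U\beta$. The state formulas $\chi,\alpha,\beta$ are the \emph{arguments} of $\psi$. In \HC{k}, every $\psi$ is a single basic path formula.

A state formula is evaluated at a node $v$ under an assignment $\vec u=(u_1,\dots,u_k)$ of nodes to the variables. The atoms $x_j$ and $\rt$ hold exactly at $u_j$ and at the root, respectively. The \emph{jumps} $@_{x_j}\varphi$ and $\ar\varphi$ evaluate $\varphi$ at these nodes. The formula $\bind{x_j}\varphi$ evaluates $\varphi$ at $v$ under $\vec u[j/v]$, the assignment with $u_j$ replaced by $v$. The quantifiers $\E$ and $\A$ range over the paths starting at $v$. A path satisfies $\X\chi$ if it has a second node and $\chi$ holds there. It satisfies $\alpha\U\beta$ if $\beta$ holds at one of its nodes and $\alpha$ at all earlier ones.

We use $\F\varphi=\top\U\varphi$, $\G\varphi=\neg\F\neg\varphi$ and $\leaf=\neg\E\X\top$. In \HC{k} we read $\E\G\varphi$ as $\neg\A\F\neg\varphi$ and $\A\G\varphi$ as $\neg\E\F\neg\varphi$. A state formula $\varphi$ used as a path formula stands for $\bot\U\varphi$.

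As in \cite{KWLS09}, two formulas are \emph{equivalent} if they agree at all nodes of all trees under all assignments. A formula is \emph{independent of $x_j$} if its truth value never depends on $u_j$. This property is preserved by equivalence.

\subsubsection*{Size, rank and succinctness.}
The \emph{size} $|\varphi|$ is the number of nodes of the syntax tree of $\varphi$. The \emph{rank} of $\varphi$ is the nesting depth of path quantifiers, binders and jumps. Following \cite{GS05,KWLS09}, a logic $\mathcal L$ is \emph{$h$-succinct in} $\mathcal L'$ if each formula of $\mathcal L$ of size $n$ has an equivalent in $\mathcal L'$ of size at most $h(n)$. The \emph{gap} $g_k(n)$ is the least $s$ such that every \HP{k}-formula of size at most $n$ has an equivalent \HC{k}-formula of size at most $s$.

Let $\tow(0)=1$ and $\tow(i+1)=2^{\tow(i)}$, and let $\log^*n$ be the least $i$ with $\tow(i)\ge n$. Hidden constants may depend on $k$.

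\section{Succinctness with One Variable}\label{sec:one}

\begin{theorem}\label{thm:one}
\HP{1} is $2^{O(n)}$-succinct in \HC{1}.
\end{theorem}

We prepare the proof in three steps, which work for every $k\ge1$. Throughout them, $\psi$ is a path formula with $r\ge1$ occurrences of basic path formulas,
\[
\X\chi_1,\dots,\X\chi_l,\quad\alpha_1\U\beta_1,\dots,\alpha_m\U\beta_m\qquad(l+m=r),
\]
and its arguments are \HC{k}-formulas of size at most $N$.

\subsection{Reduction to schedules}

Call $\rho_i=\neg\alpha_i\vee\beta_i$ the $i$-th \emph{event}. A path satisfies $\alpha_i\U\beta_i$ if and only if $\rho_i$ occurs on it and $\beta_i$ holds at the first occurrence. A \emph{schedule} of $\psi$ is a path formula
\[
\sigma=\G\gamma\wedge\bigwedge_{i\in I}\bigl(\neg\rho_i\U(\rho_i\wedge\omega_i)\bigr),
\]
where $I\subseteq\{1,\dots,m\}$, each $\omega_i$ is $\beta_i$ or $\neg\beta_i$, and $\gamma$ is a conjunction of some of the formulas $\neg\rho_i$ with $i\notin I$. For $J\subseteq I$, let $\sigma_J$ be the schedule with the same $\gamma$ and $\omega_i$, and with $J$ in place of $I$.

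\begin{lemma}\label{lem:sched}
$\E\psi$ is equivalent to a disjunction of $2^{O(r)}$ formulas of the forms $\eta\wedge\leaf$ and $\eta\wedge\E\X(\eta'\wedge\E\sigma)$. Here $\sigma$ is a schedule of $\psi$, and $\eta,\eta'$ are \HC{k}-formulas of size $O(rN)$.
\end{lemma}
\begin{proof}
The \emph{profile} of a path $v_0v_1\dots$ records the truth values of all $\alpha_i$ and $\beta_i$ at $v_0$, and whether $v_1$ exists. If it does, the profile also records the truth values of all $\chi_i$ at $v_1$ and, for each event $\rho_i$ that fails at $v_0$, one of three cases: $\rho_i$ never occurs, it first occurs together with $\beta_i$, or it first occurs together with $\neg\beta_i$.

There are $2^{O(r)}$ profiles, and the profile of a path determines whether it satisfies $\psi$. The existence of a path with a given profile is expressed by a formula of one of the two forms.
\qed
\end{proof}

\subsection{Counting events instead of storing them}

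Fix a schedule $\sigma$ and a partition of $I$ into $I_0$ and $I_1$. The events in $I_1$ will be stored, while those in $I_0$ will only be counted. A family of formulas $\lambda_{ij}$, for distinct $i,j\in I_0$, is \emph{reliable} at $(\T,v,\vec u)$ if the following holds under $\vec u$ for all $w\ge v$ and all $i,j$:
\begin{quote}
if $\rho_i$ occurs in $[v,w)$ and $\rho_j$ does not, then $\lambda_{ij}$ is true at $w$ and $\lambda_{ji}$ is false at $w$.
\end{quote}

\begin{lemma}\label{lem:count}
Let the $\lambda_{ij}$ be \HC{k}-formulas of size at most $N'$. There is an \HC{k}-formula $D$ of size $2^{O(r)}\cdot|I_1|!\cdot(N+N')$ that agrees with $\E\sigma$ wherever the $\lambda_{ij}$ are reliable.
\end{lemma}
\begin{proof}
If $I=\emptyset$, take $\E\G\gamma$. Let $I\ne\emptyset$. The \emph{state} of a set $R\subseteq I$ is
\[
[R]=(|R\cap I_0|,\,R\cap I_1).
\]
States are ordered componentwise, and $f=[I]$ is the largest one. For $R\subseteq R'\subseteq I$ put
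\begin{align*}
\recent_R&=\bigwedge_{i\in I_0\cap R,\ j\in I_0\setminus R}\lambda_{ij},\\
\move_{R,R'}&=\gamma\wedge\recent_R\wedge\bigwedge_{i\in R'\setminus R}(\rho_i\wedge\omega_i)\wedge\bigwedge_{i\in I\setminus R'}\neg\rho_i .
\end{align*}
For states $q\le q'$, let $\move_{q,q'}$ be the disjunction of all $\move_{R,R'}$ with $[R]=q$ and $[R']=q'$. By downward induction on $q<f$, define
\[
D_q=\E\Bigl[\move_{q,q}\U\Bigl((\move_{q,f}\wedge\E\G\gamma)\vee\bigvee_{q<q'<f}(\move_{q,q'}\wedge\E\X D_{q'})\Bigr)\Bigr],
\]
and let $D=D_{[\emptyset]}$.

\emph{Correctness.} Let the family be reliable at $(\T,v,\vec u)$. For $w\ge v$, let $R(w)$ be the set of $i\in I$ such that $\rho_i$ occurs in $[v,w)$. The formula $\recent_{R(w)}$ holds at $w$. If $R\ne R(w)$ has the same state as $R(w)$, then $I_0$ contains some $i\in R\setminus R(w)$ and some $j\in R(w)\setminus R$. So $\lambda_{ij}$, and with it $\recent_R$, fails at $w$.

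Call an index $i\in I\setminus R(w)$ \emph{new at $w$} if $\rho_i$ holds at $w$. It follows that, if $[R(w)]=q$, then $\move_{q,q'}$ holds at $w$ exactly if
\begin{itemize}
\item $\gamma$ holds at $w$, and so does $\omega_i$ for every new $i$, and
\item adding the new indices to $R(w)$ gives a set with state $q'$.
\end{itemize}

We show by downward induction on $q<f$ that $D_q$ agrees with $\E\sigma_{I\setminus R(w)}$ at every $w\ge v$ with $[R(w)]=q$. As we descend from $w$ through nodes satisfying $\move_{q,q}$, no index is new and $R(\cdot)$ stays the same. Thus $D_q$ holds at $w$ if and only if there is a node $w'\ge w$ with the following properties.
\begin{itemize}
\item $\gamma$ holds on $[w,w']$, and $w'$ is the first node of this segment with a new index.
\item $\omega_i$ holds at $w'$ for each new $i$.
\item Either no index remains and $w'$ satisfies $\E\G\gamma$, or some child $w''$ of $w'$ satisfies $D_{q'}$, where $q'=[R(w'')]<f$.
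\end{itemize}
By induction, this says that $w$ satisfies $\E\sigma_{I\setminus R(w)}$. The case $w=v$ is the assertion.

\emph{Size.} Apart from its recursive calls, each $D_q$ has size $2^{O(r)}(N+N')$. When $D$ is written out, the occurrences of the formulas $D_q$ correspond to increasing chains of states that start at $[\emptyset]$. There are $\binom{|I|}{|I_1|}\,|I_1|!\le 2^r|I_1|!$ maximal chains, and each has at most $2^{r+1}$ subchains.
\qed
\end{proof}

For $I_0=\emptyset$ no $\lambda_{ij}$ are needed, and Lemmas~\ref{lem:sched} and~\ref{lem:count} give the factorial translation of \cite{EH85,KWLS09}. To do better we need reliable families, and one spare variable provides them.

\begin{lemma}\label{lem:past}
For $i\in I_0$, let $\tilde\rho_i$ be independent of $x_h$ and agree with $\rho_i$ on $\T_v$ under $\vec u$. Then the formulas
\[
\lambda_{ij}=\bind{x_h}\ar\E\F\bigl(\tilde\rho_i\wedge\E\X\E\F x_h\wedge\neg\E\F(\tilde\rho_j\wedge\E\X\E\F x_h)\bigr)
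\]
are reliable at $(\T,v,\vec u)$.
\end{lemma}
\begin{proof}
The formula $\lambda_{ij}$ holds at $w$ if and only if some $a<w$ satisfies $\tilde\rho_i$ and no node of $[a,w)$ satisfies $\tilde\rho_j$. Suppose that $\rho_i$ holds at $a\in[v,w)$ and that $\rho_j$ does not occur in $[v,w)$. Then $a$ is a witness for $\lambda_{ij}$. A witness $a'$ for $\lambda_{ji}$ would satisfy $\tilde\rho_j$, so $a'<v$. But then $a\in[a',w)$, a contradiction.
\qed
\end{proof}

\subsection{Paths that lead towards a variable}

A node $v$ is \emph{clear} under $\vec u$ if no $u_j$ lies in $\T_v$. This is expressed by $\clear=\bigwedge_j\neg\E\F x_j$. Descendants of clear nodes are clear, and only finitely many nodes are not clear. The next lemma shows that it suffices to handle clear nodes.

\begin{lemma}\label{lem:clear}
Suppose that for every schedule $\sigma$ of $\psi$ there is an \HC{k}-formula $D_\sigma$ of size at most $N'$ that agrees with $\E\sigma$ at all clear nodes. Then $\E\psi$ is equivalent to an \HC{k}-formula of size $2^{O(r)}(N+N')$.
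\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sched} it is enough to express each $\E\sigma$ within this size. For $1\le j\le k$ and $J\subseteq I$ define
\begin{align*}
\theta_J&=\gamma\wedge\bigwedge_{i\in J}\neg\rho_i,\\
\exit_{j,J}&=\theta_J\wedge\E\F x_j\wedge\bigl(\E\X(\clear\wedge D_{\sigma_J})\vee\varepsilon_J\bigr),\\
\reach_{j,J}&=\E[\theta_J\U\exit_{j,J}],\\
\Xi_{j,J}&=\reach_{j,J}\wedge\bigwedge_{i\in I\setminus J}\E\bigl[(\theta_J\wedge\neg\rho_i)\U(\rho_i\wedge\omega_i\wedge\reach_{j,J})\bigr],
\end{align*}
where $\varepsilon_J$ is $\leaf$ for $J=\emptyset$ and $\bot$ otherwise. We claim that $\E\sigma$ is equivalent to
\[
(\clear\wedge D_\sigma)\vee\bigvee_{j,J}\Xi_{j,J},
\]
which has the required size. At a clear node every $\Xi_{j,J}$ is false, so the claim holds there. Let $v$ be a node that is not clear.

Suppose that a path from $v$ satisfies $\sigma$. Let $z$ be its last node that is not clear, and choose $j$ with $z\le u_j$. Let $J$ be the set of $i\in I$ such that $\rho_i$ does not occur in $[v,z]$. Then $\theta_J$ holds on $[v,z]$. Either $z$ is a leaf and $J=\emptyset$, or the next node of the path is clear and satisfies $\E\sigma_J$. So $z$ satisfies $\exit_{j,J}$, all of $[v,z]$ satisfies $\reach_{j,J}$, and $v$ satisfies $\Xi_{j,J}$.

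Conversely, let $v$ satisfy $\Xi_{j,J}$. Each conjunct provides a node $z\ge v$ satisfying $\exit_{j,J}$ such that $\theta_J$ holds on $[v,z]$. For the conjunct with index $i$, moreover, $\rho_i$ occurs in this segment and $\omega_i$ holds at its first occurrence there. All these nodes $z$ lie on $[v,u_j]$, so the longest of the segments contains the others. If its end $z$ is a leaf, then $J=\emptyset$ and the segment is a path satisfying $\sigma$. Otherwise we obtain such a path by appending a path that starts at a clear child of $z$ and satisfies $\sigma_J$.
\qed
\end{proof}

\subsection{The translation}

\begin{proof}[of Theorem~\ref{thm:one}]
Write $x$ for $x_1$. We show by induction on $n=|\varphi|$ that $\varphi$ has an equivalent \HC{1}-formula of size at most $C^n$, for a sufficiently large constant $C$. If the outermost symbol is not a path quantifier, we translate the immediate subformulas. So let $\varphi$ be $\E\psi$ or $\A\psi$. Call an occurrence of a jump in $\varphi$ \emph{exposed} if it is in the scope of neither a binder nor another jump.

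\emph{Case 1: there are exposed jumps $\xi_1,\dots,\xi_h$, with $h\ge1$.} Their truth values do not depend on the current node, and $x$ is not rebound above them. Hence $\varphi$ is equivalent to
\[
\bigvee_{\tau\in\{\top,\bot\}^h}\Bigl(\varphi_\tau\wedge\bigwedge_{\tau_i=\top}\xi_i\wedge\bigwedge_{\tau_i=\bot}\neg\xi_i\Bigr),
\]
where $\varphi_\tau$ results from replacing each $\xi_i$ by $\tau_i$. The $\xi_i$ are disjoint proper subformulas of size at least $2$, so all $\varphi_\tau$ and all $\xi_i$ have size at most $n-h$. Translating them gives total size at most $2^h\cdot4(h+1)\,C^{n-h}\le C^n$.

\emph{Case 2: no jump is exposed.} Then every jump is in the scope of a binder. For an argument $\alpha$ of $\psi$, let $\alpha^\bot$ be obtained by replacing with $\bot$ each atom $x$ that is not in the scope of a binder. The formula $\alpha^\bot$ is independent of $x$. Outside its binders, $\alpha$ only moves downwards, so $\alpha^\bot$ agrees with $\alpha$ at all clear nodes.

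Let $\psi$ have $r$ basic path formulas. All arguments $\alpha$ and all formulas $\alpha^\bot$ have size at most $n-r$. Replace them by their translations, which have size at most $N=C^{n-r}$. With $\tilde\rho_i=\neg\alpha_i^\bot\vee\beta_i^\bot$, Lemma~\ref{lem:past} gives formulas $\lambda_{ij}$ of size $O(N)$ that are reliable at every clear node. For each schedule $\sigma$ we can therefore apply Lemma~\ref{lem:count} with $I_1=\emptyset$. This yields a formula of size $2^{O(r)}N$ that agrees with $\E\sigma$ at clear nodes.

By Lemma~\ref{lem:clear}, $\E\psi$ has a translation of size $2^{O(r)}C^{n-r}$. The same holds for $\A\psi\equiv\neg\E\neg\psi$, because $\neg\psi$ has the same basic path formulas as $\psi$. The hidden constant does not depend on $C$, so the size is at most $C^n$ if $C$ is large enough.
\qed
\end{proof}

\section{Succinctness with More Variables}\label{sec:more}

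\subsection{Keeping the number of variables}

\begin{theorem}\label{thm:k}
For every $k\ge2$, \HP{k} is $2^{O(n\log n/\log^*n)}$-succinct in \HC{k}.
\end{theorem}

With two variables, a jump can depend both on an old variable and on one bound later, so Case~1 above is not available. We free a variable by a decomposition argument instead.

For a finite set $P$ of propositions, let $\FF_d(P)$ consist of the \HP{k}-formulas over $P$ of rank at most $d$. We omit $P$ when it is fixed.

\begin{lemma}\label{lem:types}
There is a constant $c$ such that, for $d\ge1$ and $|P|\le d$, the set $\FF_d(P)$ has at most $\tow(cd)$ equivalence classes. Each class has a representative in \HC{k} of size at most $\tow(cd)$.
\end{lemma}
\begin{proof}
Formulas of rank $0$ are Boolean functions of at most $d+k+1$ atoms. Up to equivalence, a formula of rank $e+1$ is a Boolean combination of atoms and of formulas $\bind{x_j}\chi$, $@_{x_j}\chi$, $\ar\chi$ and $\E\psi$, where $\chi$ and the arguments of $\psi$ have rank at most $e$. Put both this combination and each $\psi$ into disjunctive normal form. Then the number of classes and the size of their representatives grow by a bounded number of exponentials per rank. The factorial translation into \HC{k} adds a bounded number more.
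\qed
\end{proof}

The next lemma says that a subtree sees variables outside it only through its root.

\begin{lemma}\label{lem:fv}
Let $z$ be clear in $\T$ under $\vec u$. For every $\varphi\in\FF_d$ there is a $\varphi'\in\FF_d$ such that, for all $w\in\T_z$,
\[
\T,w,\vec u\models\varphi\iff\T,w,(z,\dots,z)\models\varphi'.
\]
\end{lemma}
\begin{proof}
Fix $\T$ and $z$. For an arbitrary assignment $\vec u$, let $O(\vec u)=\{j\mid u_j\notin\T_z\}$, and let $\vec u^{\,z}$ result from replacing $u_j$ by $z$ for all $j\in O(\vec u)$. Two assignments are \emph{similar} if they have the same set $O$ and agree on it. By induction on $\varphi$ we prove the following for every similarity class $\UU$ and every $d$ with $\varphi\in\FF_d$.
\begin{enumerate}
\item[(a)] There is a $\varphi'\in\FF_d$ such that, for all $\vec u\in\UU$ and $w\in\T_z$, we have $\T,w,\vec u\models\varphi$ iff $\T,w,\vec u^{\,z}\models\varphi'$.
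\item[(b)] If $O\ne\emptyset$, then for each $w\notin\T_z$ there is a $\varphi^w\in\FF_d$ such that, for all $\vec u\in\UU$, we have $\T,w,\vec u\models\varphi$ iff $\T,z,\vec u^{\,z}\models\varphi^w$.
\end{enumerate}
The lemma is a special case of (a). If $O=\emptyset$, take $\varphi'=\varphi$. So let $j_0\in O$. Then $\vec u^{\,z}$ maps $x_{j_0}$ to $z$, and the root is outside $\T_z$. The Boolean cases are immediate, and $\A$ reduces to $\E$.

\emph{Atoms.} For (a), replace $x_j$ by $\bot$ if $j\in O$, and keep all other atoms. For (b), the truth value at $w$ is constant on $\UU$, so take $\top$ or $\bot$.

\emph{Binders, $\varphi=\bind{x_j}\chi$.} For $\vec u\in\UU$ and $w\in\T_z$, all assignments $\vec u[j/w]$ lie in one class, and $(\vec u[j/w])^z=\vec u^{\,z}[j/w]$. With $\chi'$ chosen for that class, take $\varphi'=\bind{x_j}\chi'$. For a fixed $w\notin\T_z$, the assignments $\vec u[j/w]$ again lie in one class, and $(\vec u[j/w])^z=\vec u^{\,z}[j/z]$. With $\chi^w$ chosen for that class, take $\varphi^w=\bind{x_j}\chi^w$.

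\emph{Jumps.} If $\varphi$ evaluates $\chi$ at the root, or at $x_j$ with $j\in O$, then the target is a fixed node $t\notin\T_z$. In this case $@_{x_{j_0}}\chi^t$ serves for both (a) and (b). If $\varphi=@_{x_j}\chi$ with $j\notin O$, then $@_{x_j}\chi'$ serves for both.

\emph{Quantifiers, $\varphi=\E\psi$.} Paths starting in $\T_z$ stay there, so for (a) we replace every argument $\chi$ by $\chi'$.

For (b), recall that $\FF_d$ is finite up to equivalence and closed under Boolean operations. So it suffices to consider $\vec u_1,\vec u_2\in\UU$ such that $\vec u_1^{\,z}$ and $\vec u_2^{\,z}$ satisfy the same formulas of $\FF_d$ at $z$, and to show that $\varphi$ has the same value at $w$ under $\vec u_1$ and $\vec u_2$. By induction, each argument of $\psi$ has the same value under both assignments at every node outside $\T_z$. This settles the paths from $w$ that avoid $\T_z$.

All other paths from $w$ begin with $[w,z)$. The values of the arguments on this segment determine a Boolean combination $\psi_1$ of the formulas $\alpha_i\U\beta_i$ and $\bot\U\chi_i$ such that the path satisfies $\psi$ iff its suffix from $z$ satisfies $\psi_1$. The combination $\psi_1$ is the same for $\vec u_1$ and $\vec u_2$. Replacing its arguments as in (a) expresses $\E\psi_1$ at $z$ by a formula of $\FF_d$, on which $\vec u_1^{\,z}$ and $\vec u_2^{\,z}$ agree.
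\qed
\end{proof}

\begin{lemma}\label{lem:free}
Let $k\ge2$, and let $v$ be clear in $\T$ under $\vec u$. There is an $h\in\{1,2\}$ with the following property. For all $P$ and $d$, every $\rho\in\FF_d(P)$ agrees on $\T_v$, under $\vec u$, with a formula $\bind{x_h}\zeta$, where $\zeta\in\FF_{d+5}(P)$.
\end{lemma}
\begin{proof}
We first note that variables can be identified without adding new ones. For every formula $\varphi$ and every map $\pi$ from $\{1,\dots,k\}$ to itself, there is a formula $\varphi^\pi$ of the same rank that holds under $\vec u$ iff $\varphi$ holds under $(u_{\pi(1)},\dots,u_{\pi(k)})$. To obtain it, replace $x_i$ by $x_{\pi(i)}$ in atoms and jumps. For a binder, put $(\bind{x_i}\chi)^\pi=\bind{x_{i'}}\chi^{\pi'}$, where $i'$ differs from all $\pi(e)$ with $e\ne i$, and $\pi'$ is $\pi$ with $\pi'(i)=i'$.

Let $z$ be the highest clear node with $z\le v$. The root is not clear, so $z$ has a parent, and this parent lies on the way from the root to some $u_j$. Choose $h\in\{1,2\}$ with $h\ne j$. Given $\rho$, take $\rho'$ from Lemma~\ref{lem:fv}, and let $\rho''=(\rho')^\pi$ for the constant map $\pi$ with value $j$. Under any assignment that maps $x_j$ to $z$, the formula $\rho''$ takes on $\T_z$ the values that $\rho$ takes under $\vec u$. Let
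\[
\zeta=\ar\E\F\Bigl(\E\F x_j\wedge\E\X\bigl(\neg\E\F x_j\wedge\E\F x_h\wedge\bind{x_j}@_{x_h}\rho''\bigr)\Bigr).
\]
Evaluated at $w\in\T_z$, the formula $\bind{x_h}\zeta$ finds the first node on the way from the root to $w$ that has $u_j$ outside its subtree. This node is $z$. The formula then binds $x_j$ to $z$, returns to $w$ and evaluates $\rho''$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:k}]
Fix a large $n$, and let $d$ be the largest integer with $\tow(c(d+5))\le\log n$. Then $d=\Theta(\log^*n)$. Put
\[
K=(C\log n)^2\,n^{1/d}
\]
for a sufficiently large constant $C$. We show by induction that every formula $\varphi$ of size at most $n$ has a translation of size at most $K^{|\varphi|}$. This suffices, because
\[
\log K^n=O(n\log\log n+n\log n/d)=O(n\log n/\log^*n).
\]

Only $\varphi=\E\psi$ and $\varphi=\A\psi$ need attention. Let $\psi$ have $r$ basic path formulas. Call an index $i$ \emph{small} if $|\alpha_i|+|\beta_i|\le d$, and \emph{big} otherwise. For small $i$, the event $\rho_i$ lies in $\FF_d(P_i)$ for a set $P_i$ of at most $d$ propositions. Let $b$ be the number of big indices and $b'=\max(b-1,0)$. Then $b!\le n^{b'}$.

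Outside any given argument, $\varphi$ contains $r$ temporal operators and the arguments of at least $b'$ big indices. By induction, we may therefore replace all arguments by \HC{k}-formulas of size at most
\[
N=K^{|\varphi|-r-b'd}.
\]

Given a schedule $\sigma$, let $I_0$ and $I_1$ consist of its small and its big indices. A \emph{guess} consists of an $h\in\{1,2\}$ and, for each $i\in I_0$, one of the representatives $\zeta_i$ for $\FF_{d+5}(P_i)$ from Lemma~\ref{lem:types}. There are at most $2(\log n)^r$ guesses, and $|\zeta_i|\le\log n$. For a guess, put $\tilde\rho_i=\bind{x_h}\zeta_i$, which is independent of $x_h$. Let $D$ be the formula that Lemma~\ref{lem:count} builds from the family of Lemma~\ref{lem:past}. Let $D_\sigma$ be the disjunction, over all guesses, of
\[
D\wedge\bigwedge_{i\in I_0}\A\G(\rho_i\leftrightarrow\tilde\rho_i).
\]
Wherever the conjuncts $\A\G(\rho_i\leftrightarrow\tilde\rho_i)$ hold, the family is reliable and $D$ agrees with $\E\sigma$. At a clear node they hold for some guess, by Lemma~\ref{lem:free}. So $D_\sigma$ agrees with $\E\sigma$ at clear nodes.

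By Lemma~\ref{lem:clear}, $\E\psi$, and likewise $\A\psi\equiv\neg\E\neg\psi$, has a translation of size
\[
2^{O(r)}(\log n)^r\,b!\,(N+\log n)\ \le\ (C\log n)^{2r}\,n^{b'}N\ \le\ K^{r+b'd}N=K^{|\varphi|}.
\]
This completes the induction.
\qed
\end{proof}

\subsection{Adding variables}

\begin{theorem}\label{thm:extra}
For every $k\ge0$, \HP{k} is $2^{O(n)}$-succinct in \HC{k+1} and $O(n)$-succinct in \HC{k+2}.
\end{theorem}
\begin{proof}
We translate from the inside out. The translations of the arguments are equivalent to the originals, and hence independent of the added variables.

With one added variable, apply Lemma~\ref{lem:past} with $h=k+1$ and $\tilde\rho_i=\rho_i$. The resulting family is reliable everywhere. Lemma~\ref{lem:sched}, and Lemma~\ref{lem:count} with $I_1=\emptyset$, turn a quantifier over $r$ basic path formulas into a formula of size $2^{O(r)}N$. As in Theorem~\ref{thm:one}, the total size is $2^{O(n)}$.

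With two added variables $y$ and $y'$, we name both ends of a finite segment. This extends the naming of one end in \cite{Web09}. Let $\psi^*$ result from $\psi$ by replacing
\[
\X\chi\ \text{ with }\ @_y\E\X(\chi\wedge\E\F y'),\qquad
\alpha\U\beta\ \text{ with }\ @_y\E[\alpha\U(\beta\wedge\E\F y')].
\]
If $y$ and $y'$ are bound to nodes $v\le w$, then $\psi^*$ says that $\psi$ holds on the finite sequence $[v,w]$. Each basic path formula, and hence $\psi$, has the same value on a path as on all sufficiently long finite prefixes of it. (A finite path counts as a prefix of itself.) Therefore
\[
\E\psi\equiv\bind{y}\E\F\,\E\G\,\bind{y'}\psi^* .
\]
Every argument occurs once on the right, so the translation is linear.
\qed
\end{proof}

The constant in the linear bound does not depend on $k$. With an unbounded supply of variables, Boolean combinations of path formulas therefore save only a constant factor.

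\section{The Lower Bound}\label{sec:lower}

For $k=1$ an exponential lower bound was obtained in \cite{KWLS09} from the height of finite models. That method rests on an elementary bound for this height, which is not available with two variables. The following direct argument works for all $k$, and it even bounds the number of distinct subformulas.

\begin{theorem}\label{thm:lower}
For all $k,m\ge1$ there is an \HP{k}-formula of size $O(km)$ such that every equivalent \HC{k}-formula has at least $2^{m-1}$ distinct state subformulas.
\end{theorem}
\begin{proof}
We use propositions $q$, $p_i$ and $p_{j,i}$, for $1\le i\le m$ and $1\le j\le k$. Let
\[
\varphi=\E\Bigl[\F x_1\wedge\F\Bigl(q\wedge\bigwedge_{j=2}^k\bigwedge_{i=1}^m(p_{j,i}\leftrightarrow @_{x_j}p_{j,i})\Bigr)\wedge\bigwedge_{i=1}^m(p_i\leftrightarrow\F p_{1,i})\Bigr].
\]

\emph{The tree.} Let $B=\{0,1\}^m$ and $M=2^m$. A \emph{table} is a set $S\subseteq B^k$, and an \emph{address} is a tuple $\bar a=(a_2,\dots,a_k)\in B^{k-1}$. We use one tree $\T$, built as follows.
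\begin{itemize}
\item It begins with a non-branching chain of nodes $v_a$, one for each $a\in B$. The node $v_a$ carries $p_i$ iff bit $i$ of $a$ is $1$.
\item The last node of the chain has a single child $g$, which has a child $t_S$ for every table $S$.
\item The node $t_S$ has one leaf child for each $(a_1,\dots,a_k)\in S$. This leaf carries $q$, and it carries $p_{j,i}$ iff bit $i$ of $a_j$ is $1$.
\end{itemize}
There are no other labels. Let $\vec u(S,\bar a)$ map $x_1$ to $t_S$. For $j\ge2$, let it map $x_j$ to the child of $t_{B^k}$ that belongs to $(a_j,\dots,a_j)$. Then
\begin{equation}\label{eq:table}
\T,v_a,\vec u(S,\bar a)\models\varphi\iff(a,\bar a)\in S .
\end{equation}

\emph{The code of a table.} Let $\theta$ be an \HC{k}-formula that is equivalent to $\varphi$ and has $s$ distinct state subformulas. The \emph{code} of $S$ lists the following truth values under $\vec u(S,\bar a)$, for all addresses $\bar a$.
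\begin{enumerate}
\item The value of every subformula at $g$. This takes at most $sM^{k-1}$ bits.
\item The value of every subformula $\bind{x_j}\chi$ with $j\ge2$ at every node $v_a$. This value does not depend on $a_j$. So it takes $M\cdot M^{k-2}$ bits per subformula, and at most $sM^{k-1}$ bits in total.
\end{enumerate}

We claim that the code determines the value of every subformula at every $v_a$, for every address. The proof is by induction on the subformula.
\begin{itemize}
\item Atoms on the chain do not depend on $S$, since no variable points to the chain. Boolean connectives are immediate.
\item A formula $\bind{x_1}\chi$ does not depend on $S$, since only $u_1$ does. All other binders are covered by the second part of the code.
\item A jump has the same value at $v_a$ as at $g$.
\item Every node of the chain has exactly one child. So the values of a formula $\E\X\chi$, $\A\X\chi$, $\E[\alpha\U\beta]$ or $\A[\alpha\U\beta]$ on the chain are determined by its value at $g$ and by the values of its arguments on the chain and at $g$.
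\end{itemize}
By (\ref{eq:table}), the code thus determines $S$. There are $2^{M^k}$ tables, so $M^k\le2sM^{k-1}$, and $s\ge M/2$.
\qed
\end{proof}

The proof does not change if an unlabelled infinite path is attached to each leaf. So the bound holds over finite trees as well as over trees without leaves. Combining it with Theorems~\ref{thm:one} and~\ref{thm:k} gives the main result.

\begin{corollary}
$g_1(n)=2^{\Theta(n)}$. For every fixed $k\ge2$,
\[
2^{\Omega(n)}\le g_k(n)\le2^{O(n\log n/\log^*n)}.
\]
In particular, the gap is not $\Theta(n)!$ for any $k\ge1$.
\end{corollary}

With $I_0=\emptyset$, Lemmas~\ref{lem:sched} and~\ref{lem:count} create only $2^{O(r)}$ distinct subformulas per quantifier. Hence, if the target formula may share equal subformulas, the optimal size is $2^{\Theta(n)}$ for every fixed $k\ge1$.

\section{Conclusion}

The factorial gap between \CTLp{} and \CTL{} disappears as soon as the logics have a variable, even though the formula to be translated may keep that variable in use. For one variable the gap is exactly exponential. The following questions remain open.
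\begin{itemize}
\item We have not determined $g_k$ for $k\ge2$. The method of Theorem~\ref{thm:lower} cannot give a superexponential bound, because it counts distinct subformulas. A matching lower bound would have to extend the argument of \cite{AI03} to events that depend on all variables.
\item Two added variables give a linear translation. We do not know whether one gives a polynomial translation.
\item Our upper bounds preserve truth at all nodes and under all assignments, and Theorem~\ref{thm:lower} refers to the same notion of equivalence. For $k=1$, the lower bound of \cite{KWLS09} also applies when only truth at the root has to be preserved. We do not know whether this is so for $k\ge2$.
\end{itemize}

\end{document}
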